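\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\vth}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\trans}{{}^t\!}

\begin{document}

\title[A short proof for FIO-cone multipliers]
{A short proof of the $L^p$-estimates for FIO-cone multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buschenhenke, Dendrinos, Ikromov and M\"uller proved $L^p$-estimates for
oscillatory Fourier multipliers supported near the light cone in $\RR^3$.
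We give a short proof of their theorem in its full generality. Like theirs,
it starts from the wave envelope estimate of Guth, Wang and Zhang. Their
analysis of three separate regimes is replaced by one interpolation between
$L^2$ and $L^\infty$ and one volume computation, valid at all scales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

For a bounded function $m$ on $\RR^3$, let $T_mf:=\F^{-1}(m\hat f)$. We are
concerned with multipliers supported in the thin shell
$$
\Ga_R:=\{\xi:\ |F(\xi)|<1/R,\ 1/2<\xi_3<2\},\qquad
F(\xi):=\frac{\xi_1^2+\xi_2^2}{\xi_3^2}-1,
$$
around the light cone, where $R\gg1$. For a smooth cut-off $\chi_R$ adapted
to this shell, $T_{\chi_R}$ has norm $O(R^\epsilon)$ on $L^4(\RR^3)$.
Mockenhaupt \cite{Mo} reduced this bound to a square function estimate, and
Guth, Wang and Zhang \cite{GWZ} deduced the latter from their wave envelope
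estimate.

Buschenhenke, Dendrinos, Ikromov and M\"uller \cite{BDIM} introduced the
\emph{FIO-cone multipliers} $m^\la_R=e^{-i\la\phi}a_R\chi_R$. Here $a_R$ is
an amplitude and $\phi$ is a $1$-homogeneous phase, possibly singular on the
cone, from a class described by parameters $\ka_1,\ka_2,\gamma$. The function
$\la\phi$ is almost linear on certain boxes of dimensions
$\rho_1\times\rho_2\times1$, called L-boxes. A cap $\theta$, that is, a
sector of $\Ga_R$ of angular width $R^{-1/2}$, contains about
$$
N=N(\la,R):=\frac{R^{-3/2}}{\rho_1\rho_2}
$$
of them. The main result of \cite{BDIM} is the following; its precise form is
Theorem \ref{mainthm} below.

\begin{thm}[\cite{BDIM}]\label{introthm}
If $\la\ge R^\gamma$ and $\phi$ satisfies the small mixed derivative
condition (SMD), then
$\|T_{m^\la_R}\|_{L^4\to L^4}\le C_\epsilon R^\epsilon N^{1/2}$ for every
$\epsilon>0$.
\end{thm}

This theorem is applied in \cite{BDIM} to maximal averages along a surface in
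$\RR^3$. A version for other cones, with further applications, appears in work
of Buschenhenke, Li, M\"uller and Wang \cite[Section 7.2]{BLMW}.

Our aim is a simpler proof of Theorem \ref{introthm}. No result of
\cite{BDIM} will be used. Apart from textbook facts, we quote only the wave
envelope estimate (Theorem \ref{GWZthm}), on which \cite{BDIM} also relies.
Some input of this depth is unavoidable, since the case $\phi=0$, $N=1$ of
Theorem \ref{introthm} is the sharp bound for $T_{\chi_R}$.

\subsection{On the strategy of the proof}
The wave envelope estimate bounds an $L^4$-norm by an $\ell^4$-sum of
$L^2$-averages. The averages are taken over the translates of a box $U_\tau$
attached to each sector $\tau$ of angular width $s\in[R^{-1/2},1]$. In
\cite[Section 6]{BDIM} this sum is estimated separately in three ranges of
$s$. Each range has its own intermediate frequency decomposition and its own
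tilings by enlarged boxes. One of them needs randomization, and another a
local orthogonality argument.

We interpolate the whole sum instead. Its $\ell^2$-version is controlled by
Plancherel's theorem. Its $\ell^\infty$-version concerns a single translate
$U$ of $U_\tau$. If the kernel belonging to $\tau$ is concentrated on a set
$X_\tau$, only the values of $f$ on $U-X_\tau$ matter, and Plancherel's
theorem gives the bound $(|X_\tau+U_\tau|/|U_\tau|)^{1/2}$. The shape of
$X_\tau$ plays no role. The theorem thus reduces to
$$
|X_\tau+U_\tau|\lesssim R^\epsilon N^2|U_\tau|,
$$
which follows by counting boxes, in the same way for all $s$. The tails of the
kernels only have to be small compared with $N$. So it suffices to enlarge
boxes by $R^\epsilon$ rather than $\la^\epsilon$, and large $\la$ needs no
separate treatment.

Several ingredients come from earlier work. The L-boxes and their kernel
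bounds are the adaptation in \cite{BDIM} of the method of Seeger, Sogge and
Stein \cite{SSS}. The side lengths \eqref{qs}, the angle $sR\rho_2^2$, the
splitting of $f$ into a near and a far part, and the use of (SMD) to control
$\la\nabla\phi$ all occur in \cite[Sections 6 and 8]{BDIM}. Our two stability
lemmas are variants of Lemmas 6.1 and 8.1 there. Combining kernel localization
with $L^2$-theory is a classical device; see \cite{Fe} and, for square
functions, \cite{RdF}. For another use of wave envelope estimates to prove
$L^p$-bounds for operators, see \cite{GMO}. What we add is the reduction of
Theorem \ref{introthm} to the volume bound above, and the proof of that bound.

\medskip
\noindent{\bf Notation and conventions:} We always assume that $R\ge R_0$,
where $R_0$ is a large fixed constant. Constants denoted by $C$, or implicit in
$\lesssim$, $\sim$ and $O(\cdot)$, never depend on $R$, $\la$, $s$, or on the
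point, sector or box considered. Vectors are columns, and
$\hat f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}dx$.

\section{Phase functions and the main theorem}\label{phases}

\subsection{Phases and amplitudes}
We recall the setting of \cite{BDIM}. Let $I$ be one of the intervals
$(-1,1)$, $(\frac12,1)$, $(-1,-\frac12)$, and put
$$
\Ga_R^\circ:=\{\xi\in\Ga_R:\ RF(\xi)\in I\},\qquad
\chi_R(\xi):=\chi(RF(\xi))\chi_1(\xi_3),
$$
with fixed $\chi\in C_0^\infty(I)$ and $\chi_1\in C_0^\infty((\frac12,2))$.

Denote by $\beta$ the polar angle of $\xi$ and by $\om$ its azimuth. Then
$F=\tan^2\beta-1$. Hence on $\Ga_R^\circ$ the angle $\beta$ ranges over an
interval of length $\sim1/R$ near $\pi/4$, and increments of $F$ and of
$\beta$ are comparable. The orthonormal frame at $\xi$ consists of the normal,
the horizontal tangent and the radial direction of the level cone of $F$:
$$
E_1=\begin{pmatrix}\cos\beta\cos\om\\ \cos\beta\sin\om\\ -\sin\beta\end{pmatrix},
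\quad
E_2=\begin{pmatrix}-\sin\om\\ \cos\om\\ 0\end{pmatrix},
\quad
E_3=\begin{pmatrix}\sin\beta\cos\om\\ \sin\beta\sin\om\\ \cos\beta\end{pmatrix}
=\frac{\xi}{|\xi|}.
$$
For $\nu\in\NN^3$, let $\partial_E^\nu g(\xi)$ be the derivative
$D^{|\nu|}g(\xi)$ evaluated on $\nu_j$ copies of $E_j(\xi)$, $j=1,2,3$. The
frame itself is not differentiated.

Fix $\ka_1,\ka_2\ge0$ and $\gamma>0$ with $\ka_2\ge\frac12$ and
$|\ka_1-\ka_2|\le\frac12$. Given constants $\mathcal C=\{C_\nu\}$, the class
$\F^{\ka_1,\ka_2,\gamma,\mathcal C}$ consists of the smooth, real,
$1$-homogeneous functions $\phi$ on the cone generated by $\Ga_R^\circ$ for
which
\begin{equation}\label{deriv}
|\partial_E^\nu\phi|\le C_\nu R^{\nu_1\ka_1+\nu_2\ka_2-\gamma}
\quad\text{on }\Ga_R^\circ,\qquad |\nu|\ge2,\ \nu_3=0.
\end{equation}
A smooth amplitude $a_R$ is \emph{admissible} if
\begin{equation}\label{amp}
|\partial_E^\nu a_R|\le B_\nu R^{\nu_1+\nu_2/2}
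\quad\text{on }\Ga_R^\circ,\qquad \nu\in\NN^3.
\end{equation}
For $\la\ge R^\gamma$, put
$$
\rho_1:=\min\{(\la R^{2\ka_1-\gamma})^{-1/2},R^{-1}\},\qquad
\rho_2:=(\la R^{2\ka_2-\gamma})^{-1/2},
$$
and $N:=R^{-3/2}/(\rho_1\rho_2)$. The condition (SMD) reads
\begin{equation}\label{smd}
|\la\,\partial_E^{(1,1,0)}\phi|\le C_*\frac{\mathfrak a}{\rho_1\rho_2}
\quad\text{on }\Ga_R^\circ,\qquad
\mathfrak a:=\min\Big\{1,\frac1{R\rho_2}\Big\}.
\end{equation}

\subsection{The main result}
The following statements are Theorem 4.6 and Corollary 4.8 of \cite{BDIM}.

\begin{thm}\label{mainthm}
Let $R\ge R_0$ and $\la\ge R^\gamma$. Let
$\phi\in\F^{\ka_1,\ka_2,\gamma,\mathcal C}$ satisfy \eqref{smd}, let $a_R$ be
admissible, and let $T^\la_R$ be the operator with multiplier
$m^\la_R=e^{-i\la\phi}a_R\chi_R$. Then, for every $\epsilon>0$,
$$
\|T^\la_Rf\|_{L^4(\RR^3)}\le C_\epsilon R^\epsilon N^{1/2}\|f\|_{L^4(\RR^3)}.
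$$
The constant depends only on $\epsilon$, the fixed cut-offs, $C_*$, and
finitely many of the $C_\nu$ and $B_\nu$.
\end{thm}

\begin{cor}\label{mainlp}
Under the same assumptions, for $1\le p\le\infty$,
$$
\|T^\la_R\|_{L^p\to L^p}\le C_\epsilon R^\epsilon\,
R^{\max\{0,\,|1-\frac2p|-\frac12\}}\,N^{|1-\frac2p|}.
$$
\end{cor}

\subsection{Elimination of the parameters}
Put $\Phi:=\la\phi$. Besides \eqref{amp} and \eqref{smd}, the proof uses only
the two facts
\begin{gather}
\rho_2^2\le\rho_1\le R^{-1},\label{rho}\\
|\partial_E^\nu\Phi|\lesssim_\nu\rho_1^{-\nu_1}\rho_2^{-\nu_2}
\quad\text{on }\Ga_R^\circ,\qquad \nu\in\NN^3,\ |\nu|\ge2.\label{Phi}
\end{gather}

To check them, let $\mu:=\la R^{-\gamma}\ge1$. Since $2\ka_2\ge1$ and
$2\ka_2\ge\ka_2+\frac12\ge\ka_1$, we have
$\rho_2^2=\mu^{-1}R^{-2\ka_2}\le\min\{\mu^{-1/2}R^{-\ka_1},R^{-1}\}=\rho_1$.
If $\nu_3=0$, then \eqref{Phi} follows from \eqref{deriv}, because
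$\mu\le\mu^{|\nu|/2}$ and $\mu^{1/2}R^{\ka_j}\le\rho_j^{-1}$. Radial
derivatives can be removed one at a time by Euler's relation
$$
D^{k+1}\Phi(\xi)[\xi,\,\cdot\,]=(1-k)D^k\Phi(\xi).
$$
This leads either to the case $\nu_3=0$, $|\nu|\ge2$, or to a second
derivative involving $E_3$. The latter vanishes, since for $k=1$ the relation
says that
\begin{equation}\label{euler}
D^2\Phi(\xi)E_3(\xi)=0.
\end{equation}

\section{Two stability results}\label{stable}

For a triple $q=(q_1,q_2,q_3)$ of positive numbers and $\xi\in\Ga_R$, define
the box
$$
B_q(\xi):=\{x\in\RR^3:\ |\langle x,E_j(\xi)\rangle|\le q_j,\ j=1,2,3\}.
$$
We call $\xi,\xi'\in\Ga_R$ \emph{$(\delta,\al)$-close} if their angles satisfy
$|\beta-\beta'|\lesssim\delta$ and $|\om-\om'|\lesssim\al$ (modulo $2\pi$).

\begin{lemma}\label{boxes}
Suppose that
\begin{equation}\label{qcond}
q_3\le\min\{q_1,q_2\},\qquad \al q_1\le q_2,\qquad
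\al q_2\le q_3,\qquad \delta q_1\le q_3.
\end{equation}
If $\xi,\xi'$ are $(\delta,\al)$-close, then $B_q(\xi')\subset CB_q(\xi)$.
\end{lemma}

\begin{proof}
Let $E_i$ and $E_j'$ be the frames at $\xi$ and $\xi'$. We have to show that
$q_j|\langle E_i,E_j'\rangle|\lesssim q_i$ for all $i,j$. This is trivial if
$j=i$ or $j=3$. If $|i-j|=1$, then
$|\langle E_i,E'_j\rangle|\le|\sin(\om-\om')|\lesssim\al$, which by
\eqref{qcond} settles $(i,j)=(2,1),(3,2),(1,2)$. Finally,
$$
\langle E_3,E_1'\rangle
=\sin(\beta-\beta')-\sin\beta\cos\beta'\,(1-\cos(\om-\om'))
=O(\delta+\al^2),
$$
and $(\delta+\al^2)q_1\le2q_3$.
\end{proof}

For any real $s\in[R^{-1/2},1]$, let $Q_s(\xi):=B_q(\xi)$ with
\begin{equation}\label{qs}
q_1:=\rho_1^{-1},\qquad q_2:=\max\{\rho_2^{-1},Rs\},\qquad q_3:=Rs^2,
\end{equation}
and put
$$
\al_s:=\rho_2^2q_2,\qquad H:=\nabla\Phi.
$$
By \eqref{rho}, $\rho_2\le\al_s\le s$.

\begin{lemma}\label{gradient}
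If $\xi,\xi'\in\Ga_R^\circ$ are $(\rho_1,\al_s)$-close, then
$$
Q_s(\xi')\subset CQ_s(\xi)\qquad\text{and}\qquad
H(\xi')-H(\xi)\in CQ_s(\xi).
$$
\end{lemma}

\begin{proof}
By \eqref{rho}, we have $\rho_1q_1=1\le q_3\le\min\{q_1,q_2\}$ and
$$
\al_sq_1=\frac{\rho_2^2}{\rho_1}\,q_2\le q_2,\qquad
\al_sq_2=\max\{1,R^2s^2\rho_2^2\}\le q_3.
$$
So the first claim follows from Lemma \ref{boxes}.

Being $0$-homogeneous, $H$ is a function of $(\beta,\om)$. At a point
$\zeta\in\Ga_R^\circ$,
$$
\partial_\beta H=|\zeta|\,D^2\Phi(\zeta)E_1(\zeta),\qquad
\partial_\om H=|\zeta|\sin\beta\;D^2\Phi(\zeta)E_2(\zeta).
$$
By \eqref{smd}, \eqref{Phi}, \eqref{euler} and the symmetry of the Hessian,
the coordinates of $\rho_1\partial_\beta H$ and $\al_s\partial_\om H$ in the
frame at $\zeta$ are bounded by constant multiples of
$$
\Big(\frac1{\rho_1},\ \frac1{\rho_2},\ 0\Big)\qquad\text{and}\qquad
\Big(\frac{\mathfrak a\,\al_s}{\rho_1\rho_2},\ \frac{\al_s}{\rho_2^2},\ 0\Big),
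$$
respectively. Since $\al_s/\rho_2=\max\{1,Rs\rho_2\}\le1/\mathfrak a$, both
vectors lie in $CQ_s(\zeta)$.

Now join $(\beta,\om)$ to $(\beta',\om')$ by a line segment. The corresponding
points $\zeta$ with $\zeta_3=1$ lie in $\Ga_R^\circ$ and are
$(\rho_1,\al_s)$-close to $\xi$, so that $Q_s(\zeta)\subset CQ_s(\xi)$.
Integration along the segment gives the second claim.
\end{proof}

\section{L-boxes and their kernels}\label{Lboxes}

Fix $0\le\psi\in C_0^\infty((-1,1))$ with $\sum_{k\in\ZZ}\psi(\cdot-k)=1$, and
choose $h\in[\rho_2/16,\rho_2/8]$ with $2\pi/h\in\NN$. The \emph{L-boxes} are
the non-empty sets of the form
$$
\vth=\{\xi\in\Ga_R^\circ:\ |F-k\rho_1|<\rho_1,\ |\om-lh|<h\},
\qquad k,l\in\ZZ,\ 0\le l<2\pi/h,
$$
where $\om-lh$ is taken in $(-\pi,\pi]$. The functions
$\chi_\vth:=\psi(F/\rho_1-k)\,\psi((\om-lh)/h)$ form a partition of unity on
$\Ga_R^\circ$. Pick a point $\xi_\vth\in\vth$, and put
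$$
m_\vth:=m^\la_R\chi_\vth,\qquad K_\vth:=\F^{-1}m_\vth,\qquad
\vth^*:=B_{(\rho_1^{-1},\rho_2^{-1},1)}(\xi_\vth).
$$

\begin{lemma}\label{kernel}
We have $\|K_\vth\|_1\lesssim1$, and for all $L\ge1$ and $n\in\NN$,
$$
\int_{\RR^3\setminus(H(\xi_\vth)+L\vth^*)}|K_\vth(x)|\,dx\lesssim_n L^{-n}.
$$
\end{lemma}

\begin{proof}
Let $P_\xi$ be the matrix with columns $\rho_1E_1(\xi)$, $\rho_2E_2(\xi)$,
$E_3(\xi)$, and let $P:=P_{\xi_\vth}$. For $s=R^{-1/2}$ we have $\al_s=\rho_2$
and $Q_s(\xi)=\{x:|\trans P_\xi x|_\infty\le1\}$. Thus Lemma \ref{gradient},
applied to $\xi$ and $\xi_\vth$ in both orders, gives
\begin{equation}\label{Pbounds}
\|P_\xi^{-1}P\|+\|P^{-1}P_\xi\|+|\trans P(H(\xi)-H(\xi_\vth))|\lesssim1,
\qquad \xi\in\vth.
\end{equation}
We substitute $\xi=P\eta$ and write
$m_\vth(\xi)=e^{-i\langle H(\xi_\vth),\xi\rangle}b(\eta)$, where
$$
b(\eta):=e^{-i\Psi(\eta)}(a_R\chi_R\chi_\vth)(P\eta),\qquad
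\Psi(\eta):=\Phi(P\eta)-\langle H(\xi_\vth),P\eta\rangle.
$$
Then
$$
K_\vth(x)=|\det P|\,(\F^{-1}b)\big(\trans P(x-H(\xi_\vth))\big).
$$
The support of $b$ is uniformly bounded by \eqref{Pbounds}, since $\eta$ is
$|\xi|$ times the third column of $P^{-1}P_\xi$. It therefore suffices to bound
each derivative of $b$ uniformly.

By \eqref{Pbounds}, the columns of $P$ are linear combinations of those of
$P_\xi$ with bounded coefficients. Hence, for any smooth $g$ and any $j\ge0$,
$$
|D_\eta^j(g\circ P)(\eta)|\lesssim_j
\max_{|\nu|=j}\rho_1^{\nu_1}\rho_2^{\nu_2}|\partial_E^\nu g(\xi)|,
\qquad \xi=P\eta\in\vth.
$$
In view of \eqref{amp}, \eqref{rho} and \eqref{Phi}, this bounds all
derivatives of $a_R\circ P$, and those of $\Psi$ of order at least two. The
gradient $\nabla\Psi=\trans P(H(\xi)-H(\xi_\vth))$ is bounded by
\eqref{Pbounds}. As $\Psi$ is real, all derivatives of $e^{-i\Psi}$ are
bounded.

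It remains to treat $\chi_R\chi_\vth$. Since $R\le1/\rho_1$, it is enough to
bound the $\eta$-derivatives of positive order of $\xi_3$, $F/\rho_1$ and
$\om/\rho_2$. After a rotation about the $\xi_3$-axis, $\xi_\vth$ has angles
$(\beta_0,0)$. Then $\xi_1$ and $\xi_3$ are linear forms in $\eta$ with bounded
coefficients, and both are $\sim1$ on $\vth$. Moreover $\xi_2=\rho_2\eta_2$ and
$\xi_1\cos\beta_0-\xi_3\sin\beta_0=\rho_1\eta_1$. Therefore
$$
F(\xi)-F(\xi_\vth)
=\rho_1\,\frac{\eta_1(\xi_1+\xi_3\tan\beta_0)}{\xi_3^2\cos\beta_0}
+\rho_2^2\,\frac{\eta_2^2}{\xi_3^2},
\qquad
\om=\arctan\frac{\rho_2\eta_2}{\xi_1},
$$
and the required bounds follow because $\rho_2^2\le\rho_1$.
\end{proof}

\section{A criterion for multipliers near the cone}\label{prep}

\subsection{The estimate of Guth, Wang and Zhang}
Cover $\Ga_R$ by $O(R^{1/2})$ equally spaced caps $\theta$ of angular width
$R^{-1/2}$, overlapping so that every sector of angular width $R^{-1/2}/4$ lies
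in one of them. For each dyadic $s\in[R^{-1/2},1]$, partition the caps into
groups of about $sR^{1/2}$ consecutive ones. The union of a group is a sector
$\tau$ of angular width about $s$. We write $d(\tau)=s$, and
$\theta\subset\tau$ means that $\theta$ belongs to this group. Let
$$
U_\tau:=B_{(R,Rs,Rs^2)}(\xi_\tau),
$$
where $\xi_\tau$ is the center of $\tau$. We tile $\RR^3$ by translates $U$ of
$U_\tau$, and write $U\parallel U_\tau$ for the tiles.

\begin{thm}[{\cite[Theorem 1.3]{GWZ}}]\label{GWZthm}
Let $g=\sum_\theta g_\theta$, where the $g_\theta$ are Schwartz functions with
$\widehat{g_\theta}$ supported in $\theta$. Then, for every $\epsilon>0$,
$$
\|g\|_4^4\le C_\epsilon R^\epsilon
\sum_{\substack{R^{-1/2}\le s\le1\\ s\ \mathrm{dyadic}}}\ \sum_{d(\tau)=s}\
\sum_{U\parallel U_\tau}|U|^{-1}
\Big(\int_U\sum_{\theta\subset\tau}|g_\theta|^2\Big)^2.
$$
\end{thm}

In \cite{GWZ} the cone is truncated to $1/2\le\xi_3\le1$. The form above
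follows by cutting $g$ with a fixed smooth partition of unity in $\xi_3$ and
dilating each piece. Indeed, the fourth root of the right-hand side is a norm
of $(g_\theta)_\theta$ which changes by at most a bounded factor under
translations, and when the $U_\tau$ are replaced by comparable boxes.

\subsection{Reduction to a volume bound}

\begin{prop}\label{criterion}
Let $m=\sum_\theta m_\theta$, where $m_\theta\in C_0^\infty$ is supported in
$\theta$ and $\sum_\theta|m_\theta|^2\le1$. Put $K_\theta:=\F^{-1}m_\theta$ and
let $M>0$. Suppose that for every $s$ and every $\tau$ with $d(\tau)=s$ there
is a compact set $X_\tau\subset\RR^3$ such that
\begin{equation}\label{hyp}
|X_\tau+U_\tau|\le M^2|U_\tau|\qquad\text{and}\qquad
\sum_{\theta\subset\tau}\|K_\theta\|^2_{L^1(\RR^3\setminus X_\tau)}\le M^2.
\end{equation}
Then $\|T_m\|_{L^4\to L^4}\le C_\epsilon R^\epsilon M^{1/2}$ for every
$\epsilon>0$.
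\end{prop}

\begin{proof}
Fix $s$. Let $\Omega_s$ be the set of pairs $(\tau,U)$ with $d(\tau)=s$ and
$U\parallel U_\tau$, and give each pair the mass $|U|$. Consider the sublinear
operator
$$
A_sf(\tau,U):=
\Big(\frac1{|U|}\int_U\sum_{\theta\subset\tau}|K_\theta*f|^2\Big)^{1/2}.
$$
By Plancherel's theorem,
\begin{equation}\label{L2}
\|A_sf\|_{L^2(\Omega_s)}^2=\sum_\theta\|K_\theta*f\|_2^2\le\|f\|_2^2.
\end{equation}

Next, let $|f|\le1$ and fix $(\tau,U)$. Write $f=f_0+f_1$, where $f_0$ is the
restriction of $f$ to $U-X_\tau$. This set has measure $|X_\tau+U_\tau|$,
because $U_\tau=-U_\tau$. So \eqref{L2} and \eqref{hyp} give
$$
A_sf_0(\tau,U)\le|U|^{-1/2}\|f_0\|_2\le M.
$$
If $x\in U$ and $f_1(y)\ne0$, then $x-y\notin X_\tau$. Hence
$|K_\theta*f_1|\le\|K_\theta\|_{L^1(\RR^3\setminus X_\tau)}$ on $U$, and
$A_sf_1(\tau,U)\le M$ by \eqref{hyp}. We have shown that
$$
\|A_sf\|_{L^\infty(\Omega_s)}\le2M\|f\|_\infty.
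$$

The Marcinkiewicz interpolation theorem now gives
$\|A_sf\|_{L^4(\Omega_s)}\lesssim M^{1/2}\|f\|_4$. For a Schwartz function $f$,
Theorem \ref{GWZthm} with $g_\theta=K_\theta*f$ yields
$$
\|T_mf\|_4^4\le C_\epsilon R^\epsilon\sum_s\|A_sf\|_{L^4(\Omega_s)}^4
\lesssim_\epsilon R^\epsilon(\log R)\,M^2\|f\|_4^4,
$$
which proves the proposition.
\end{proof}

\section{The proof of Theorem \ref{mainthm}}\label{mainproof}

Assign each L-box to one cap containing it. We write $\vth\subset\theta$ for
this assignment, and $\vth\subset\tau$ if $\vth\subset\theta\subset\tau$. By
\eqref{rho}, each cap receives
$O\big((R\rho_1)^{-1}\cdot R^{-1/2}\rho_2^{-1}\big)=O(N)$ L-boxes. Put
$$
m_\theta:=\sum_{\vth\subset\theta}m_\vth,\qquad
K_\theta:=\sum_{\vth\subset\theta}K_\vth.
$$
Then $m^\la_R=\sum_\theta m_\theta$ and
$\sum_\theta|m_\theta|=|m^\la_R|\lesssim1$. After dividing $a_R$ by a constant,
we may assume that $\sum_\theta|m_\theta|^2\le1$.

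Let $\epsilon>0$ and $L:=R^\epsilon$. Given $\tau$ with $d(\tau)=s$, we verify
\eqref{hyp} for
$$
X_\tau:=\bigcup_{\vth\subset\tau}\big(H(\xi_\vth)+L\vth^*\big).
$$

\noindent{\bf The tails.} Lemma \ref{kernel} with $n\ge1/\epsilon$ gives
$\|K_\theta\|_{L^1(\RR^3\setminus X_\tau)}\lesssim_\epsilon N/R$ for
$\theta\subset\tau$. Since there are $O(R^{1/2})$ caps,
$$
\sum_{\theta\subset\tau}\|K_\theta\|^2_{L^1(\RR^3\setminus X_\tau)}
\lesssim_\epsilon N^2.
$$

\noindent{\bf The volume.} Cut $\tau\cap\Ga_R^\circ$ into cells $\sigma$ on
which $\beta$ varies by at most $\rho_1$ and $\om$ by at most $\al_s$. Since
$\rho_1\le1/R$ and $\al_s\le s$, this can be done with
$$
O\Big(\frac1{R\rho_1}\cdot\frac s{\al_s}\Big)
$$
cells. Pick $\xi_\sigma\in\sigma$. If $\xi_\vth\in\sigma$, then Lemma
\ref{gradient} shows that
$$
H(\xi_\vth)\in H(\xi_\sigma)+CQ_s(\xi_\sigma),\qquad
\vth^*\subset Q_s(\xi_\vth)\subset CQ_s(\xi_\sigma).
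$$
The points $\xi_\tau$ and $\xi_\sigma$ are $(1/R,s)$-close, and the triple
$(R,Rs,Rs^2)$ satisfies \eqref{qcond} with $\delta=1/R$ and $\al=s$. So, by
Lemma \ref{boxes},
$$
U_\tau\subset CB_{(R,Rs,Rs^2)}(\xi_\sigma)\subset CQ_s(\xi_\sigma).
$$
Consequently $X_\tau+U_\tau$ is covered by the boxes
$H(\xi_\sigma)+CL\,Q_s(\xi_\sigma)$, one for each cell. Since
$\al_s=\rho_2^2q_2$, the length $q_2$ cancels when we add up their volumes:
$$
|X_\tau+U_\tau|\lesssim
\frac1{R\rho_1}\cdot\frac{s}{\rho_2^2q_2}\cdot
L^3\,\frac{q_2\,Rs^2}{\rho_1}
=\frac{L^3s^3}{\rho_1^2\rho_2^2}
=L^3N^2R^3s^3\sim L^3N^2|U_\tau|.
$$

Thus \eqref{hyp} holds with $M=C_\epsilon L^{3/2}N$, and Proposition
\ref{criterion} gives
$\|T^\la_R\|_{L^4\to L^4}\lesssim_\epsilon R^{2\epsilon}N^{1/2}$. Only
derivatives of $\phi$ and $a_R$ of order $O(1+1/\epsilon)$ have been used. As
$\epsilon>0$ was arbitrary, the theorem follows. \qed

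\begin{remark}
The condition (SMD) served only to permit cells of angular width $\al_s$. It is
not needed for Lemma \ref{kernel}, where $\al_s=\rho_2$ and \eqref{Phi}
suffices. If \eqref{smd} holds only with an additional factor $A\ge1$ on the
right, possibly depending on $R$ and $\la$, we can use cells of angular width
$\al_s/A$. This multiplies the volume bound by $A$, and so
$\|T^\la_R\|_{L^4\to L^4}\le C_\epsilon R^\epsilon A^{1/4}N^{1/2}$.
\end{remark}

\section{The proof of Corollary \ref{mainlp}}

There are $O(R^{1/2}N)$ L-boxes in all, so Lemma \ref{kernel} gives
$\|\F^{-1}m^\la_R\|_1\lesssim R^{1/2}N$. This is the claimed bound for $p=1$
and $p=\infty$. For $p=2$ we use $|m^\la_R|\lesssim1$. The case $p=4$ is
Theorem \ref{mainthm}, and $p=4/3$ follows from it by duality. The Riesz--Thorin
theorem, applied between consecutive exponents in the list $1,4/3,2,4,\infty$,
gives the remaining cases. \qed

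\end{document}
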